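\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}

\title[H\'enon-type parabolic equations in cones]{A Liouville theorem in cones and a pointwise bound for H\'enon-type parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B53; Secondary 35K58, 35B33, 35B45}
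\keywords{H\'enon parabolic equation, Liouville theorem, cones, measurable weights, universal bounds}

\begin{document}
\begin{abstract}
Let $n\ge2$, $\alpha>-2$, $p>1$ and $(n-2)p<n+2+2\alpha$. We show that $u_t-\Delta u=a(x)u^p$ has no nontrivial nonnegative entire solution, in $\R^n$ or in a Lipschitz cone with zero boundary values, whenever $a\ge0$ is nontrivial and $|x|^{-\alpha}a(x)$ is locally bounded and nondecreasing along rays. The weight may be nonradial, discontinuous, and zero on open sets. If $a\ge c|x|^\alpha$, every open cone is allowed. The theorem holds more generally for cooperative gradient systems without scale invariance. It extends a recent result of Guo, Wang and Yuan for $a=|x|^\alpha$, $\alpha\ge0$, in $\R^n$. For their equation we also strengthen the Liouville property to a local universal pointwise bound, in the whole subcritical range.
\end{abstract}
\maketitle

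\section{Introduction}
This paper concerns nonnegative solutions of
\begin{equation}\label{eq}
 u_t-\Delta u=f(x,u)\quad\text{in }\Omega\times\R,\qquad u=0\quad\text{on }\partial\Omega\times\R,
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is the whole space or an open cone with vertex at the origin. The model is the H\'enon parabolic equation
\begin{equation}\label{henon}
 u_t-\Delta u=|x|^\alpha u^p,\qquad \alpha>-2,\quad 1<p<p_S(n,\alpha),
\end{equation}
with
\[
 p_S(n,\alpha)=\frac{n+2+2\alpha}{n-2}\quad(n\ge3),\qquad p_S(2,\alpha)=+\infty .
\]

For $\alpha=0$, Gidas and Spruck \cite{GS} excluded positive stationary solutions of \eqref{henon} in $\R^n$. Positive entire solutions were excluded by Bidaut-V\'eron \cite{BV} for $p<n(n+2)/(n-1)^2$, and by Quittner \cite{Q} for all $p<p_S(n,0)$. The doubling method of Pol\'a\v cik, Quittner and Souplet \cite{PQS} turns these theorems into universal pointwise estimates. Nonlinearities $f(u)$ without scale invariance were studied by Souplet \cite{So}, and by Quittner and Souplet \cite{QS} in the whole space and in a half-space. Guo, Ouyang and Xie \cite{GOX} recently obtained the analogue of Quittner's theorem for $(\partial_t-\Delta)^su=u^p$.

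The weighted stationary problem in $\R^n$ was settled by Guo and Wan \cite{GW}, and again by Dai and Qin \cite{DQ} with the method of scaling spheres. In cones, Egnell \cite{Eg} showed that existence at $p=p_S(n,\alpha)$ depends on the sign of $\alpha$ and on the shape of the cone.

For the weighted parabolic equation, Phan \cite{Ph} treated radial solutions in the full range and bounded solutions under Bidaut-V\'eron's restriction on $p$, and he conjectured the general statement. The two-dimensional case is in \cite{Ph2}. With \cite{Q} in place of \cite{BV}, the argument of \cite{Ph} reaches $p<\min\{p_S(n,0),p_S(n,\alpha)\}$, which is the full range when $\alpha\le0$. The hard exponents are
\begin{equation}\label{hard}
 p_S(n,0)\le p<p_S(n,\alpha),
\end{equation}
for which the equation is subcritical only with respect to dilations about the origin.

These exponents were reached by Guo, Wang and Yuan \cite{GWY}, whose paper is the closest to this one. They proved that \eqref{henon} has no nontrivial nonnegative classical solution in $\R^n\times\R$ when $n\ge3$ and $\alpha\ge0$, and they sketched an extension to cooperative Gross--Pitaevskii systems. Their main tool is an upper bound for the boundary term in the Pohozaev identity, called the pressure. It is adapted from OpenAI's proof of the H\'enon--Lane--Emden conjecture \cite{OA}. Stationary developments of that proof include \cite{HLZ,Le,LLZ,MW}.

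Two obstacles stand in the way of going further. First, the pressure bound of \cite{GWY} uses the explicit resolvent kernel of $\R^n$, a comparison along parallel lines, and an average over directions close to the radial one. Such lines cross the boundary of a cone, and a weight that is rough in the angle is far from constant along them. Second, in the range \eqref{hard} the doubling method does not convert the Liouville theorem into a pointwise estimate. A blow-up limit may solve the unweighted equation, which then has positive entire solutions. We remove both obstacles.

Let $\omega\subset\Sph^{n-1}$ be nonempty and open, and let $\Omega=\{r\theta:r>0,\ \theta\in\omega\}$. If $\omega=\Sph^{n-1}$, we take $\Omega=\R^n$. The unknown has values in $K=[0,\infty)^m$, $m\ge1$, ordered componentwise. Let $F:\Omega\times K\to[0,\infty)$ be a Borel function, $C^1$ in $u$, with $F(x,0)=0$, and put $f=\nabla_uF$. For some
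\[
 \alpha>-2,\qquad 1<q\le p<p_S(n,\alpha),
\]
we assume:
\begin{enumerate}
\item[(H1)] $0\le f(x,u)\le f(x,v)$ whenever $u\le v$.
\item[(H2)] $(q+1)F(x,u)\le u\cdot f(x,u)\le(p+1)F(x,u)$.
\item[(H3)] $r\mapsto r^{-\alpha}f(r\theta,u)$ is nondecreasing.
\item[(H4)] $|x|^{-\alpha}f(x,u)$ is bounded on bounded subsets of $\Omega\times K$. If $\alpha\le-n/2$, which can happen only for $n=2,3$, it is also uniformly Lipschitz in $u$ on such sets.
\end{enumerate}
We also need one of two nondegeneracy conditions, with some $c_0>0$:
\begin{enumerate}
\item[(N1)] $F(x,u)\ge c_0|x|^\alpha$ for $x\in\Omega$ and $|u|=1$. The open set $\omega$ is arbitrary.
\item[(N2)] $F(x,u)\ge c_0$ for $|u|=1$ and $x$ in some set $S\subset\Omega$ of positive measure. The set $\omega$ is $\Sph^{n-1}$ or a connected Lipschitz domain.
\end{enumerate}

Write $Q_R=B_R\times(-R^2,R^2)$ for $0<R\le\infty$, and extend functions by zero outside $\Omega$. A \emph{solution in $Q_R$} is a locally bounded $u:Q_R\to K$ such that $\zeta u\in L^2(\R;H^1_0(\Omega))$ for all $\zeta\in C_c^\infty(Q_R)$ and the equation holds in distributions in $Q_R\cap(\Omega\times\R)$. It is \emph{entire} if $R=\infty$. This class contains all continuous nonnegative functions that vanish on $\partial\Omega$ and solve the equation classically in $\Omega\setminus\{0\}$. To see this, test with $\zeta^2(u_i-\varepsilon)_+$ and use that a point has zero capacity.

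\begin{theorem}\label{main}
Let $n\ge2$ and $m\ge1$. Assume \textup{(H1)--(H4)} and one of \textup{(N1)}, \textup{(N2)}. Then the only nonnegative entire solution of \eqref{eq} is $u\equiv0$.
\end{theorem}

For a single power the statement reads as follows.

\begin{corollary}\label{cor}
Let $n\ge2$, $\alpha>-2$ and $1<p<p_S(n,\alpha)$. Let $\Omega$ be $\R^n$ or a cone over a connected Lipschitz domain. Let $a\ge0$ be a Borel function on $\Omega$, not zero almost everywhere, such that $|x|^{-\alpha}a(x)$ is bounded on bounded sets and nondecreasing along rays. Then
\[
 u_t-\Delta u=a(x)u^p\quad\text{in }\Omega\times\R,\qquad u=0\quad\text{on }\partial\Omega\times\R
\]
has no nontrivial nonnegative solution. If $a\ge c|x|^\alpha$ with $c>0$, this holds in every open cone.
\end{corollary}

The corollary covers \eqref{henon} in a half-space and in any other cone. It covers $b(x/|x|)|x|^\alpha$ for every nontrivial bounded $b\ge0$, in particular $|x_1|^\alpha$ and $(x_1)_+^\alpha$ for $\alpha>0$. It also covers $|x|^\alpha\mathbf 1_{\{|x|>1\}}$ and $|x|^\alpha e^{|x|}$. In Theorem~\ref{main}, $f$ need not resemble a power near $u=0$ or near infinity. Theorems 1.1 and 1.2 of \cite{GWY} are the cases $\Omega=\R^n$, $n\ge3$, $\alpha\ge0$ and
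\[
 F=\frac{|x|^\alpha u^{p+1}}{p+1},\qquad F=\frac{|x|^\alpha}{p+1}\sum_{i,j}\beta_{ij}(u_iu_j)^{\frac{p+1}2}\quad(\beta_{ij}=\beta_{ji}\ge0,\ \beta_{ii}>0).
\]

The second theorem strengthens the conclusion for the model equation itself.

\begin{theorem}\label{point}
Let $n\ge2$, $\alpha>-2$ and $1<p<p_S(n,\alpha)$. There are $c,C>0$, depending only on $n,p,\alpha$, such that every nonnegative solution of \eqref{henon} in $B_R\times(-R^2,R^2)$ satisfies
\[
 u\le CR^{-\frac{2+\alpha}{p-1}}\qquad\text{in }Q_{cR}.
\]
\end{theorem}

Letting $R\to\infty$ gives back the Liouville theorem for \eqref{henon} in $\R^n$. For a solution in $\R^n\times(0,T)$, $T\le\infty$, a translation in time gives
\[
 u(x,t)\le C\min\{t,T-t\}^{-\frac{2+\alpha}{2(p-1)}}\qquad\text{if }|x|<c\min\{t,T-t\}^{1/2}.
\]
Thus $u(0,t)$ never blows up faster than the self-similar rate, and every global solution tends to zero locally uniformly at a universal rate. To our knowledge these bounds are new in the range \eqref{hard}.

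\begin{remark}
For $n\ge3$ and $p=p_S(n,\alpha)$, a multiple of $(1+|x|^{2+\alpha})^{-\frac{n-2}{2+\alpha}}$ is a stationary solution of $u_t-\Delta u=|x|^\alpha u^p$. Hence both theorems fail at this exponent. The example $f=u$, $u=e^t$ shows that $q=1$ cannot be allowed. Finally, monotonicity along rays cannot be replaced by two-sided bounds. If $p>n/(n-2)$, then $U=(1+|x|^2)^{-1/(p-1)}$ solves $-\Delta U=aU^p$ with
\[
 a(x)=\frac2{p-1}\Bigl(n-\frac{2p}{p-1}\,\frac{|x|^2}{1+|x|^2}\Bigr),
\]
and this weight lies between two positive constants.
\end{remark}

We keep the plan of \cite{GWY}: bound the pressure, combine the energy and Pohozaev identities with a weight supported in a paraboloid, and rescale. The use of a resolvent to absorb $u_t$ is also theirs. The new ingredient is a proof of the pressure bound that uses the radial direction only. With $s=\log|x|$ and a nonnegative supersolution $W(s,\theta)$, consider for fixed $s$ the running minimum
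\[
 V(\lambda,\theta)=\min_{|\sigma|\le\lambda}W(s+\sigma,\theta).
\]
It is a supersolution in $(\lambda,\theta)$, and its pressure at $\lambda=0$ is that of $W$ at $s$. Since $V$ is monotone in $\lambda$, its pressure increases with $\lambda$, and the pressure of a monotone supersolution is bounded above by terms of lower order. Minima over balls are a classical tool for supersolutions; see for instance \cite{AS}. Passing from $W$ to $V$ shortens each superlevel interval, so the construction is a relative of the interval comparison in \cite{OA,GWY} and of continuous Steiner symmetrization \cite{Br}. It leads to a Caccioppoli inequality
\[
 \iint_{Q_1}\bigl(|u_t|^2+|\nabla u|^2+u\cdot f(x,u)\bigr)\le C\iint_{Q_{R_1}}|u|^2,
\]
in which $C$ and $R_1$ depend only on $n,m,p,\alpha$.

Section~\ref{s2} contains a mass bound and the integral identities. The pressure estimate is proved in Section~\ref{s3}, Theorem~\ref{main} in Section~\ref{s4}, and Theorem~\ref{point} in Section~\ref{s5}. By the \emph{data} we mean $n,m,\alpha,p,q,c_0$, together with $\Omega$ and $S$ in case (N2). The values of the constants $c,C>0$ may change at each occurrence.

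\section{Preliminary estimates and a localized Pohozaev inequality}\label{s2}
Hypotheses (H1)--(H4) are assumed from now on. Put
\[
 \kappa=\frac{2+\alpha}{p-1},\qquad \delta=2\kappa+2-n,\qquad \gamma=\frac{n+\alpha}{p+1}-\frac{n-2}2=\frac{p-1}{2(p+1)}\,\delta .
\]
The condition $p<p_S(n,\alpha)$ says that $\delta$ and $\gamma$ are positive. By (H2),
\begin{equation}\label{homog}
 \tau^{q+1}F(x,u)\le F(x,\tau u)\le\tau^{p+1}F(x,u)\qquad(\tau\ge1).
\end{equation}
If $u$ solves \eqref{eq}, then
\begin{equation}\label{scale}
 v(x,t)=R^\kappa u(Rx,R^2t)
\end{equation}
solves the same problem with $F$ replaced by $F_R(x,v)=R^{2\kappa+2}F(Rx,R^{-\kappa}v)$. The function $F_R$ satisfies (H1)--(H4) with the same exponents. For $R\ge1$, (H3) and \eqref{homog} give
\begin{equation}\label{FR}
 F_R\ge R^{2\kappa+2+\alpha-\kappa(p+1)}F=F.
\end{equation}
So $F_R$ also satisfies (N1) or (N2) with the same data. The bounds in (H4) are used only qualitatively in Sections~\ref{s2}--\ref{s4}.

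Since $|x|^\alpha\in L^r_{\rm loc}(\R^n)$ for some $r>n/2$, solutions are locally H\"older continuous inside $\Omega$ \cite[Chapter III]{LSU}.

The first lemma takes the place of the eigenfunction argument in \cite[Lemma 2.1]{GWY}, which needs a weight that is positive on an open set.

\begin{lemma}\label{mass}
Assume \textup{(N2)} and let $R_1\ge1$. There are $R_*>R_1$, $\nu\in(0,1)$ and $C$, depending only on $R_1$ and the data, such that every solution $v$ in $Q_{R_*}$ satisfies
\[
 \int_{B_{R_1}}|v(x,t)|^\nu\dd x\le C\qquad(|t|\le R_1^2).
\]
\end{lemma}

\begin{proof}
After shrinking $S$, we may assume that $S\subset B_\varrho(x_0)$ and $B_{2\varrho}(x_0)\subset U:=\Omega\cap B_{R_2}$, where $R_2\ge2R_1$. Take $R_*=2R_2$. By (H2) and \eqref{homog}, $\sum_if_i(x,u)\ge2c_0|u|^q$ for $x\in S$ and $|u|\ge1$. Hence $\bar v=\sum_iv_i$ satisfies
\[
 \bar v_t-\Delta\bar v\ge c\,\mathbf 1_S(\bar v-m)_+^q .
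\]
Let $\Gamma$ be the Dirichlet heat kernel of $U$. Comparison gives
\begin{equation}\label{duh}
 \bar v(x,t+\tau)\ge\int_U\Gamma(\tau,x,y)\bar v(y,t)\dd y+c\int_0^\tau\!\!\int_S\Gamma(\tau-\sigma,x,y)\bigl(\bar v(y,t+\sigma)-m\bigr)_+^q\dd y\dd\sigma .
\end{equation}
By the interior Gaussian lower bound, $\Gamma(\tau,x,y)\ge e^{-C/\tau}$ for $x,y\in B_\varrho(x_0)$ and $0<\tau\le3$.

Let $M(t)$ be the mean of $\bar v(\cdot,t)$ over $S$, and let $0<\tau\le1$. The first term in \eqref{duh} gives $M(t+\sigma)\ge e^{-C/\tau}M(t)$ for $\tau\le\sigma\le2\tau$. The second term and Jensen's inequality then give
\[
 M(t+3\tau)\ge e^{-C/\tau}\bigl(e^{-C/\tau}M(t)-m\bigr)_+^q .
\]
Put $b=(1+q)/2\in(1,q)$. It follows that, for a large constant $C_1$,
\[
 M(t)\ge e^{C_1/\tau}\quad\Longrightarrow\quad M(t+3\tau)\ge e^{bC_1/\tau}.
\]
Apply this with $\tau_j=\tau_0b^{-j}$, where $\tau_0=(1-b^{-1})/3$, so that $\sum_j3\tau_j=1$. If $M(t)\ge e^{C_1/\tau_0}$, then $M$ is unbounded on $[t,t+1]$. This is impossible for $|t|\le R_1^2+1$. Using \eqref{duh} once more, we get
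\[
 \int_U\bar v(y,t)\Psi(y)\dd y\le|S|M(t+1)\le C\quad(|t|\le R_1^2),\qquad \Psi(y)=\int_S\Gamma(1,x,y)\dd x .
\]

Let $d(y)=\min\{1,\operatorname{dist}(y,\partial\Omega)\}$, with $d=1$ if $\Omega=\R^n$. Join $y\in\Omega\cap B_{R_1}$ to $x_0$, first within the sphere $\partial B_{|y|}$ and then along the ray through $x_0$. Since $\omega$ is connected and Lipschitz, this can be done by a Harnack chain in $U$ of at most $C(1+|\log d(y)|)$ balls whose squared radii have bounded sum. The function $\Psi$ is a time slice of a fixed positive caloric function in $U$. The parabolic Harnack inequality therefore gives $\Psi\ge cd^N$ on $\Omega\cap B_{R_1}$ for some $N\ge1$. The function $d^{-1/2}$ is integrable on this set. With $\nu=1/(2N+1)$, H\"older's inequality yields
\[
 \int_{\Omega\cap B_{R_1}}\bar v^\nu\le\Bigl(\int_U\bar v\Psi\Bigr)^\nu\Bigl(\int_{\Omega\cap B_{R_1}}\Psi^{-\frac1{2N}}\Bigr)^{1-\nu}\le C.\qedhere
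\]
\end{proof}

We cannot differentiate $F$ in $x$. The next lemma serves as a chain rule along rays.

\begin{lemma}\label{path}
Let $\Phi:[a,b]\times K\to\R$ be $C^1$ in $u$, with $\Phi(s,0)=0$. Suppose that $\nabla_u\Phi$ is nonnegative and nondecreasing in both $s$ and $u$. For absolutely continuous $y:[a,b]\to K$, put
\[
 \RR_{a,b}[y]=\Phi(b,y(b))-\Phi(a,y(a))-\int_a^b\nabla_u\Phi(s,y(s))\cdot y'(s)\dd s .
\]
Then $0\le\RR_{a,b}[y]\le\RR_{a,b}[z]$ whenever $y\le z$.
\end{lemma}

\begin{proof}
For a partition $a=s_0<\dots<s_N=b$, the difference $\Phi(b,y(b))-\Phi(a,y(a))$ equals
\[
 \sum_j\int_{s_{j-1}}^{s_j}\nabla_u\Phi(s_{j-1},y(s))\cdot y'(s)\dd s+\sum_j\bigl[\Phi(s_j,y(s_j))-\Phi(s_{j-1},y(s_j))\bigr].
\]
Each function $\Phi(s_j,\cdot)-\Phi(s_{j-1},\cdot)$ vanishes at $0$ and has nonnegative gradient. So the second sum is nonnegative and nondecreasing in $y$. Outside a countable set of $s$, the map $\nabla_u\Phi(\cdot,u)$ is continuous at $s$ for all rational $u\in K$. By monotonicity and continuity in $u$, the same then holds for all $u\in K$. Dominated convergence shows that, as the mesh tends to zero, the first sum tends to the integral in the definition of $\RR_{a,b}[y]$. Hence the second sum tends to $\RR_{a,b}[y]$.
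\end{proof}

Note that $\RR_{a,b}$ is additive in the interval, so it increases when the interval is enlarged.

Let $\Sigma=\R\times\omega$. At a fixed time, the function $z(s,\theta)=v(e^s\theta,t)$ satisfies
\begin{equation}\label{cyl}
 -z_{ss}-\Delta_\theta z=\hat f(s,\theta,z)-g,\qquad g=e^{2s}v_t-(n-2)z_s,
\end{equation}
where $\hat F(s,\theta,u)=e^{2s}F(e^s\theta,u)$ and $\hat f=\nabla_u\hat F$. By (H1), (H3) and $\alpha>-2$, the function $\hat f$ is nondecreasing in $s$ and in $u$. Difference quotients in $s$ show that, for any open $\omega$,
\begin{equation}\label{reg}
 y\in H^1_0(\Sigma),\quad y_{ss}+\Delta_\theta y\in L^2(\Sigma)\quad\Longrightarrow\quad y_s\in H^1_0(\Sigma).
\end{equation}
In that case $y\in H^1(\R;H_0^1(\omega))\cap H^2(\R;L^2(\omega))$.

The \emph{pressure} of $v$ is
\[
 \Pi(r,t)=\int_{\Omega\cap\partial B_r}\Bigl(|v_r|^2-\frac12|\nabla v|^2+F(x,v)\Bigr)\dd S .
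\]
Below, $F$ and $f$ without arguments are evaluated at $(x,v)$.

\begin{lemma}\label{ident}
Let $v$ be a solution in $Q_R$. Then $v_t\in L^2_{\rm loc}(Q_R)$, and for $\xi\in C_c^2(Q_R)$,
\begin{align}
 \iint\xi\bigl(|\nabla v|^2-v\cdot f\bigr)&=\frac12\iint(\xi_t+\Delta\xi)|v|^2,\label{neh}\\
 \iint\xi|v_t|^2&=\iint\xi_t\Bigl(\frac12|\nabla v|^2-F\Bigr)-\iint v_t\cdot(\nabla\xi\cdot\nabla v).\label{en}
\end{align}
For almost every $t$ and every radial $0\le\varphi\in C_c^1(B_R)$,
\begin{equation}\label{poh}
 \int\varphi\,v_t\cdot(x\cdot\nabla v)\le\int\varphi\Bigl(\frac{n-2}2|\nabla v|^2-(n+\alpha)F\Bigr)-\int_0^Rr\varphi'(r)\,\Pi(r,t)\dd r .
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha>-n/2$, then $f\in L^2_{\rm loc}(Q_R)$. The $L^2$ theory of the Dirichlet heat equation, applied to $\zeta v$ with $\zeta\in C_c^\infty(Q_R)$, gives $v_t\in L^2_{\rm loc}(Q_R)$.

Suppose that $-2<\alpha\le-n/2$. The H\"older and Sobolev inequalities give
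\begin{equation}\label{hardy}
 \int|x|^\alpha y^2\le\varepsilon\int|\nabla y|^2+C_\varepsilon\int y^2\qquad(y\in H^1(\R^n),\ \varepsilon>0).
\end{equation}
In particular $v_t=\Delta v+f$ is locally square integrable in time with values in $H^{-1}(\Omega\cap B_\rho)$, for $\rho<R$. Let $y=(v(\cdot,t+h)-v(\cdot,t))/h$. By (H4), $|y_t-\Delta y|\le C|x|^\alpha|y|$ locally. Test this with $\zeta^4y$ and use \eqref{hardy}. Then pair $y$ with $\zeta^2y$ and use the $H^{-1}$ bound. In space-time $L^2$ norms, the two steps give
\[
 \|\nabla(\zeta^2y)\|\le C\|\zeta y\|,\qquad \|\zeta y\|^2\le C\|\nabla(\zeta^2y)\|,
\]
with $C$ independent of small $h$. So both norms are bounded, and $\zeta v_t\in L^2(\R;H_0^1(\Omega))$ for every $\zeta\in C_c^\infty(Q_R)$.

Testing with $\xi v$ gives \eqref{neh}. For \eqref{en}, mollify the equation in time and test it with $\xi\,\partial_tv^\varepsilon$. The product $f^\varepsilon\cdot\partial_tv^\varepsilon$ converges in $L^1_{\rm loc}$ to $f\cdot v_t=\partial_tF$. In the first case both factors converge in $L^2_{\rm loc}$. In the second case they converge in $L^2_{\rm loc}$ with the weights $|x|^{-\alpha}$ and $|x|^\alpha$, respectively.

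For \eqref{poh}, assume first that $\varphi$ vanishes near the origin. By \eqref{cyl} and \eqref{reg}, $\varphi\,x\cdot\nabla v\in H^1_0(\Omega)$ for almost every $t$. Use it as a test function. Since $\nabla v\cdot\nabla(x\cdot\nabla v)=|\nabla v|^2+\frac r2\partial_r|\nabla v|^2$, an integration by parts along rays gives
\[
 -\int\nabla v\cdot\nabla(\varphi\,x\cdot\nabla v)=\frac{n-2}2\int\varphi|\nabla v|^2-\int r\varphi'\Bigl(|v_r|^2-\frac12|\nabla v|^2\Bigr).
\]
On almost every ray, Lemma~\ref{path} with $\Phi=r^{-\alpha}F(r\theta,u)$ shows that $r^{-\alpha}f\cdot v_r\le\partial_r(r^{-\alpha}F)$ in distributions. Multiplying by $r^{n+\alpha}\varphi$ and integrating, we get
\[
 \int\varphi\,f\cdot(x\cdot\nabla v)\le-\int\bigl((n+\alpha)\varphi+r\varphi'\bigr)F .
\]
These two relations give \eqref{poh}. For general $\varphi$, cut it off in $B_\varepsilon$. The additional pressure term is at most $C\int_{B_\varepsilon}(|\nabla v|^2+F)$, which tends to zero with $\varepsilon$.
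\end{proof}

\section{Running minima and a local pressure estimate}\label{s3}
Our goal here is the following estimate. Its constant does not depend on the cone or on the nonlinearity.

\begin{proposition}\label{press}
Let $v$ be a solution in $Q_R$ and let $k\ge8$. For $0<\rho<R$, put $\phi=(\rho^2-|x|^2)_+$. Then, for almost every $t$, all such $\rho$, and all $0<\varepsilon\le\frac12$,
\begin{equation}\label{pressure}
 \int_0^\rho r^2\phi^{k-2}\,\Pi_+\dd r\le C\varepsilon\int\bigl(\phi^{k-1}|\nabla v|^2+\phi^k|v_t|^2\bigr)+C\varepsilon^{-3}\rho^{10}\int\phi^{k-7}|v|^2,
\end{equation}
where $C=C(n,m,k)$.
\end{proposition}

\subsection{The running minimum of a supersolution.}
In this subsection $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\omega)$. Fix $\ell>0$. Let $A=-\Delta_\theta+\ell^{-2}$ be the self-adjoint operator associated with the form
\[
 \fa(\xi,\eta)=\int_\omega\bigl(\nabla_\theta\xi\cdot\nabla_\theta\eta+\ell^{-2}\xi\eta\bigr)\quad\text{on }H_0^1(\omega),\qquad \fa(\xi)=\fa(\xi,\xi),
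\]
and let $\LL=-\partial_s^2+A$. Fix $0\le\psi_1\in C_c^\infty(0,1)$ with integral one, and put $\psi(\lambda)=\ell^{-1}\psi_1(\lambda/\ell)$.

\begin{lemma}\label{key}
Let $0\le W\in H_0^1(\Sigma)$ with $\LL W\in L^2(\Sigma)$, and let $s\in\R$. Suppose that
\[
 (\LL W)(s+\sigma,\theta)\ge h(|\sigma|,\theta)\qquad\text{for almost every }(\sigma,\theta)\in\Sigma,
\]
where $h(\lambda,\theta)\ge0$ is bounded, measurable and nonincreasing in $\lambda$. Put
\[
 V(\lambda,\theta)=\min_{|\sigma|\le\lambda}W(s+\sigma,\theta)\qquad(\lambda\ge0),
\]
and write $V'=\partial_\lambda V$. Then, with an absolute constant $C$,
\begin{multline}\label{keyineq}
 \frac12\|W_s(s)\|^2-\frac12\fa(W(s))+\int_0^\ell\psi(\lambda)\Bigl[-\int_0^\lambda(h,V')+\frac12\bigl(h(\lambda),V(\lambda)\bigr)\Bigr]\dd\lambda\\
 \le C\ell^{-1}\|W(s)\|\,\fa(W(s))^{1/2}.
\end{multline}
\end{lemma}

\begin{proof}
We may take $s=0$.

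\emph{Step 1: regularity of $V$.} By \eqref{reg}, $W(\cdot,\theta)\in H^2(\R)$ for almost every $\theta$. Thus $V$ is Lipschitz in $\lambda$, and
\[
 0\le V\le W(0),\qquad 0\le-V'\le\sup_\sigma|W_s(\sigma,\cdot)|\in L^2(\omega).
\]
Moreover, almost everywhere,
\begin{equation}\label{init}
 |\nabla_\theta V(\lambda)|\le|\nabla_\theta W(0)|+\int_{-\lambda}^\lambda|\nabla_\theta W_s|\dd\sigma,\qquad
 \bigl|V'(\lambda)+|W_s(0)|\bigr|\le\int_{-\lambda}^\lambda|W_{ss}|\dd\sigma .
\end{equation}
The first bound holds for the minimum of finitely many $W(\sigma_j)$ with $|\sigma_j|\le\lambda$. It passes to the decreasing limit $V(\lambda)$, which therefore lies in $H_0^1(\omega)$. For the second bound, fix $\theta$. If $W_s$ has no zero in $[-\lambda,\lambda]$, then $-V'(\lambda)$ is one of the numbers $|W_s(\pm\lambda)|$. Otherwise both $-V'(\lambda)$ and $|W_s(0)|$ lie between $0$ and $\int_{-\lambda}^\lambda|W_{ss}|$.

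\emph{Step 2: $V$ is a supersolution.} Fix $b>0$. If $b/2<\lambda<b$ and $\tau$ runs through $[0,b]$, then $|\lambda-\tau|$ runs through exactly $[0,\lambda]$. Hence, on $(b/2,b)\times\omega$,
\[
 V(\lambda,\theta)=\inf_{\tau\in[0,b]\cap\mathbb Q}\ \min\{W(\lambda-\tau,\theta),\,W(\tau-\lambda,\theta)\}.
\]
The operator $\LL$ commutes with translations and reflections of the first variable. So each function $Y(\lambda,\theta)=W(\pm(\lambda-\tau),\theta)$ satisfies $\LL Y\ge h(|\lambda-\tau|,\theta)\ge h(\lambda,\theta)$ on this set. The inequality $\LL Y\ge h$ is preserved by finite minima and by decreasing limits in $L^2$. Since $b$ is arbitrary, $\LL V\ge h$ in distributions on $(0,\infty)\times\omega$.

Let $0\le\varrho_\epsilon\in C_c^\infty(0,\epsilon)$ have integral one, and put
\[
 U(\lambda)=\int\varrho_\epsilon(\tau)V(\lambda+\tau)\dd\tau,\qquad h_\epsilon(\lambda)=\int\varrho_\epsilon(\tau)h(\lambda+\tau)\dd\tau .
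\]
Then $U\in C^\infty([0,\infty);H_0^1(\omega))$, $U\ge0$, $U'\le0$, and for every $\lambda\ge0$,
\begin{equation}\label{super}
 -(U'',\xi)+\fa(U,\xi)\ge(h_\epsilon,\xi)\ge0\qquad(0\le\xi\in H^1_0(\omega)).
\end{equation}

\emph{Step 3: the derivative is of lower order.} Let $\Lambda=A^{1/2}$. The semigroup $e^{-\tau\Lambda}$ preserves positivity, because it is subordinate to $e^{-\tau A}$. Its norm is at most $e^{-\tau/\ell}$. Fix $\lambda\ge0$, and for $\tau\ge\lambda$ put
\[
 Z(\tau)=e^{-(\tau-\lambda)\Lambda}\bigl(-U'(\lambda)\bigr)\ge0,\qquad J(\tau)=(U'(\tau),Z(\tau))+(U(\tau),\Lambda Z(\tau)).
\]
By \eqref{super}, $J'=(U'',Z)-\fa(U,Z)\le0$. Also $J(\tau)\to0$ as $\tau\to\infty$, since $U$ and $U'$ are bounded in $L^2(\omega)$. Thus $J(\lambda)\ge0$, which means that $\|U'\|^2\le-\frac12(\Lambda U,U)'$ at $\lambda$. Integration gives
\begin{equation}\label{kin}
 \int_0^\infty\|U'\|^2\dd\lambda\le\frac12(\Lambda U(0),U(0))\le\frac12\|W(0)\|\,\fa(U(0))^{1/2}.
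\end{equation}

\emph{Step 4: conclusion.} Take $\xi=-U'$ in \eqref{super} and integrate over $(0,\lambda)$. This gives
\[
 \frac12\|U'(0)\|^2-\frac12\fa(U(0))-\int_0^\lambda(h_\epsilon,U')\le\frac12\|U'(\lambda)\|^2-\frac12\fa(U(\lambda)).
\]
The choice $\xi=U/2$ gives
\[
 \frac12(h_\epsilon,U)\le\frac12\fa(U)+\frac12\|U'\|^2-\frac14\bigl(\|U\|^2\bigr)''.
\]
Add the two inequalities, multiply by $\psi$ and integrate in $\lambda$. By \eqref{kin}, the right-hand side becomes
\[
 \int\psi\|U'\|^2-\frac14\int\psi''\|U\|^2\le C\ell^{-1}\|W(0)\|\,\fa(U(0))^{1/2}+C\ell^{-2}\|W(0)\|^2 .
\]
Now let $\epsilon\to0$. By \eqref{init}, $\|U'(0)\|\to\|W_s(0)\|$ and $\limsup\fa(U(0))\le\fa(W(0))$. The functions $U,U',h_\epsilon$ tend to $V,V',h$ in $L^2((0,\ell)\times\omega)$. Since $\ell^{-1}\|W(0)\|\le\fa(W(0))^{1/2}$, we obtain \eqref{keyineq}.
\end{proof}

\subsection{The pressure on a thin shell.}

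\begin{lemma}\label{shell}
Let $v$ be a solution in $Q_R$. For almost every $t$ the following holds. If $0<\varrho\le r_0/16$, $r_0+8\varrho<R$ and $0<\varepsilon\le\frac12$, then
\begin{equation}\label{shellineq}
 \int_{r_0-\varrho}^{r_0+\varrho}\Pi_+\dd r\le C(n,m)\int_{||x|-r_0|<8\varrho}\Bigl(\varepsilon|\nabla v|^2+\varepsilon\varrho^2|v_t|^2+\varepsilon^{-3}\varrho^{-2}|v|^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix a time at which $v_t,\nabla v\in L^2_{\rm loc}(B_R)$ and \eqref{cyl} holds with its boundary condition. Then $\Pi(e^s)=e^{(n-3)s}P(s)$, where
\[
 P(s)=T(s)+\int_\omega\hat F(s,\theta,z)\dd\theta,\qquad T(s)=\frac12\int_\omega\bigl(|z_s|^2-|\nabla_\theta z|^2\bigr)\dd\theta .
\]
Put $d=2\varrho/r_0\le\frac18$, $\ell=\varepsilon d$ and $I_j=(\log r_0-jd,\log r_0+jd)$. In the variable $r=e^s$, the interval $I_1$ contains $\{|r-r_0|<\varrho\}$, and $I_3$ is contained in $\{|r-r_0|<8\varrho\}$.

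\emph{Step 1: a supersolution close to $z$.} Choose $\eta\in C_c^\infty(I_3)$ with $0\le\eta\le1$, $\eta=1$ on $I_2$ and $|\eta^{(j)}|\le Cd^{-j}$ for $j=1,2$. The function $y=\eta z$ satisfies
\[
 -y_{ss}-\Delta_\theta y=\eta\hat f(s,\theta,z)-G,\qquad G=\eta g+2\eta'z_s+\eta''z .
\]
Let $H\in H_0^1(\Sigma)$ solve $\LL H=|G|$, and put $W_i=y_i+H$ for $1\le i\le m$. Then $H\ge0$, $W_i\ge0$, and
\begin{equation}\label{LW}
 \LL W_i=\eta\hat f_i(s,\theta,z)+\ell^{-2}y_i+|G|-G_i\ge\eta\hat f_i(s,\theta,z)\ge0 .
\end{equation}
Write $\|\cdot\|_2$ for the norm of $L^2(\Sigma)$, and $\|\xi\|_*^2=\|\nabla\xi\|_2^2+\ell^{-2}\|\xi\|_2^2$. Testing the equation of $H$ with $H$, and with its second difference quotients in $s$, gives
\[
 \|H\|_*\le\ell\|G\|_2,\qquad \|H_s\|_*\le\|G\|_2 .
\]
Consequently the function
\[
 H^*(s,\theta)=H(s,\theta)+\int_{-\ell}^\ell|H_s(s+\sigma,\theta)|\dd\sigma\ \ge\ \max_{|\sigma|\le\ell}H(s+\sigma,\theta)
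\]
belongs to $H_0^1(\Sigma)$, and $\|H^*\|_*\le3\ell\|G\|_2$. With $X=\ell^{-1}\|y\|_2+\ell\|G\|_2$ and $Y=\|\nabla y\|_2$, we have
\begin{equation}\label{XY}
 \|H\|_*+\|H^*\|_*+\ell^{-1}\|W\|_2\le CX,\qquad \|W\|_*\le C(X+Y).
\end{equation}

\emph{Step 2: the nonlinear term.} Fix $s\in I_1+\ell$, so that $[s-\ell,s+\ell]\subset I_2$. We omit $\theta$ from the notation. For $0\le\lambda\le\ell$, put
\[
 \underline z_i(\lambda)=\min_{|\sigma|\le\lambda}z_i(s+\sigma),\qquad h(\lambda)=\hat f\bigl(s-\lambda,\underline z(\lambda)\bigr),
\]
and put $h=0$ for $\lambda>\ell$. Since $\hat f$ is nondecreasing in $s$ and $u$, each $h_i$ is nonincreasing, and \eqref{LW} gives $\LL W_i(s+\sigma)\ge h_i(|\sigma|)$. So Lemma~\ref{key} applies to $W_i$ and $h_i$. Let $V_i$ be the running minimum of $W_i$.

On $[0,\ell]$ we have $0\le V_i-\underline z_i\le H^*(s)$. Since $h_i\ge0$ is nonincreasing, the second mean value theorem gives
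\[
 \int_0^\lambda h_i\,(V_i-\underline z_i)'\le h_i(0)H^*(s).
\]
By (H2), $\frac12h\cdot V\ge\frac12h\cdot\underline z\ge\hat F(s-\lambda,\underline z)$. Hence, for $0\le\lambda\le\ell$,
\begin{equation}\label{nl1}
 -\int_0^\lambda h\cdot V'+\frac12h(\lambda)\cdot V(\lambda)\ge-\int_0^\lambda h\cdot\underline z'+\hat F(s-\lambda,\underline z(\lambda))-H^*(s)\sum_i\hat f_i(s,z(s)).
\end{equation}
Apply Lemma~\ref{path} with $\Phi=\hat F$. The path $\tilde z(\sigma)=\underline z(s-\sigma)$, $s-\lambda\le\sigma\le s$, lies below $z$ and ends at $z(s)$. Therefore
\begin{equation}\label{nl2}
 -\int_0^\lambda h\cdot\underline z'+\hat F(s-\lambda,\underline z(\lambda))=\hat F(s,z(s))-\RR_{s-\lambda,s}[\tilde z]\ge\hat F(s,z(s))-\RR_{s-\ell,s}[z].
\end{equation}
By \eqref{cyl} and \eqref{reg}, $T$ is absolutely continuous on $I_2$ and $T'=\int_\omega(g-\hat f)\cdot z_s$. Since $g=G$ and $z=y$ there, the definition of $\RR$ gives
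\begin{equation}\label{nl3}
 P(s)-\int_\omega\RR_{s-\ell,s}[z]=P(s-\ell)+\int_{s-\ell}^s\!\int_\omega G\cdot y_s .
\end{equation}

\emph{Step 3: integration in $s$.} Let $T_W(s)=\frac12\sum_i\bigl(\|\partial_sW_i(s)\|^2-\fa(W_i(s))\bigr)$. Sum \eqref{keyineq} over $i$ and insert \eqref{nl1}--\eqref{nl3} and \eqref{LW}. For almost every $s\in I_1+\ell$ we obtain
\begin{multline*}
 P(s-\ell)\le C\ell^{-1}\sum_i\|W_i(s)\|\,\fa(W_i(s))^{1/2}+|T(s)-T_W(s)|\\
 +\sum_i\int_\omega(H^*\LL W_i)(s)+\int_{s-\ell}^s\!\int_\omega|G||y_s| .
\end{multline*}
The four terms on the right are nonnegative. Up to a constant, their integrals over $I_1+\ell$ are bounded respectively by
\[
 \ell^{-1}\|W\|_2\|W\|_*,\qquad \|H\|_*(Y+\|H\|_*)+\ell^{-2}\|W\|_2^2,\qquad \|H^*\|_*\|W\|_*,\qquad \ell\|G\|_2Y .
\]
By \eqref{XY}, it follows that $\int_{I_1}P_+\dd s\le CX(X+Y)$.

Let $N_0=d^{-1}\|z\|_{L^2(I_3\times\omega)}$ and
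\[
 N=\|\nabla z\|_{L^2(I_3\times\omega)}+d\,\|e^{2s}v_t\|_{L^2(I_3\times\omega)}+N_0 .
\]
Then $Y+d\|G\|_2\le CN$ and $X\le\varepsilon^{-1}N_0+C\varepsilon N$. Young's inequality gives
\[
 \int_{I_1}P_+\dd s\le C\varepsilon N^2+C\varepsilon^{-3}N_0^2 .
\]
Multiply by $r_0^{n-2}$. Since $\Pi\dd r=r^{n-2}P\dd s$, $\dd x=r^n\dd s\dd\theta$, and $r$ is comparable to $r_0$ on $I_3$, this is \eqref{shellineq}.
\end{proof}

\subsection{Proof of Proposition~\ref{press}.}
Cover $(0,\rho)$ by intervals $\{|r-r_j|<\varrho_j\}$, where $\varrho_j=\frac1{16}\min\{r_j,\rho-r_j\}$, in such a way that the intervals $J_j=\{|r-r_j|<8\varrho_j\}$ have bounded overlap. Put $\varepsilon_j=\varepsilon(\rho-r_j)/\rho$. On $J_j$, the functions $r$ and $\phi$ are comparable to their values at $r_j$. Also $\varrho_j$ is comparable to $r\phi/\rho^2$, and $\varepsilon_j$ to $\varepsilon\phi/\rho^2$. Since $r^2\le\rho^2$ and $\phi\le\rho^2$, we have on $J_j$
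\[
 r^2\phi^{k-2}\varepsilon_j\le C\varepsilon\phi^{k-1},\qquad r^2\phi^{k-2}\varepsilon_j\varrho_j^2\le C\varepsilon\phi^k,\qquad r^2\phi^{k-2}\varepsilon_j^{-3}\varrho_j^{-2}\le C\varepsilon^{-3}\rho^{10}\phi^{k-7}.
\]
Apply \eqref{shellineq} with $r_j,\varrho_j,\varepsilon_j$, multiply by $r_j^2\phi(r_j)^{k-2}$, and sum over $j$. This gives \eqref{pressure}.\qed

\section{A Caccioppoli inequality and the Liouville theorem}\label{s4}
We use a moving weight of the type introduced in \cite[Section 4]{GWY}. Put
\[
 \phi=\bigl(\gamma(t+1)+2-|x|^2\bigr)_+,\qquad \tau=(2-t)_+,\qquad \zeta=\tau\phi .
\]
Then $\zeta\ge1$ on $Q_1$, and $\zeta$ has compact support in $Q_{R_1}$ for some $R_1=R_1(\gamma)\ge1$.

\begin{proposition}\label{cacc}
Let $v$ be a solution in $Q_{R_1}$ and let $k\ge8$. Then
\begin{equation}\label{caccineq}
 \iint\zeta^k\bigl(|v_t|^2+|\nabla v|^2+v\cdot f\bigr)\le C(n,m,p,\alpha,k)\iint\zeta^{k-7}|v|^2 .
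\end{equation}
\end{proposition}

\begin{proof}
Set $\chi=\zeta^k$, $\varphi=2k\tau^k\phi^{k-1}$ and $\beta=k\tau^{k-1}\phi^k$. Then
\[
 \nabla\chi=-x\varphi,\qquad \chi_t=\frac\gamma2\varphi-\beta,\qquad -r\varphi_r=4k(k-1)\tau^kr^2\phi^{k-2}.
\]
For each $\xi\in\{\chi,\varphi,\beta\}$ we have $|\xi_t+\Delta\xi|\le C\zeta^{k-7}$. So \eqref{neh} gives
\begin{equation}\label{neh2}
 \Bigl|\iint\xi\bigl(|\nabla v|^2-v\cdot f\bigr)\Bigr|\le C\mathcal M,\qquad \mathcal M:=\iint\zeta^{k-7}|v|^2 .
\end{equation}
Take $\xi=\chi$ in \eqref{en}. Its last term is $\iint\varphi\,v_t\cdot(x\cdot\nabla v)$, which we bound by \eqref{poh}. This gives
\begin{multline*}
 \iint\chi|v_t|^2\le\iint\chi_t\Bigl(\frac12|\nabla v|^2-F\Bigr)+\iint\varphi\Bigl(\frac{n-2}2|\nabla v|^2-(n+\alpha)F\Bigr)\\
 +C\iint\tau^kr^2\phi^{k-2}\,\Pi_+\dd r\dd t .
\end{multline*}
Since $0\le\frac1{p+1}v\cdot f\le F\le\frac12v\cdot f$, we have pointwise
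\begin{align*}
 \chi_t\Bigl(\frac12|\nabla v|^2-F\Bigr)&\le\frac\gamma4\varphi|\nabla v|^2-\frac\beta2\bigl(|\nabla v|^2-v\cdot f\bigr),\\
 \varphi\Bigl(\frac{n-2}2|\nabla v|^2-(n+\alpha)F\Bigr)&\le-\gamma\varphi|\nabla v|^2+\frac{n+\alpha}{p+1}\,\varphi\bigl(|\nabla v|^2-v\cdot f\bigr).
\end{align*}
Use \eqref{neh2}, and apply Proposition~\ref{press} at each time with $\rho^2=\gamma(t+1)+2$. We get
\[
 \iint\chi|v_t|^2+\frac{3\gamma}4\iint\varphi|\nabla v|^2\le C\varepsilon\iint\bigl(\chi|v_t|^2+\varphi|\nabla v|^2\bigr)+C\varepsilon^{-3}\mathcal M .
\]
All these integrals are finite. For a small fixed $\varepsilon$, the first term on the right is absorbed. Since $\chi\le C\varphi$, this bounds the first two terms in \eqref{caccineq}. The third is then bounded by \eqref{neh2} with $\xi=\chi$.
\end{proof}

Nondegeneracy now removes the dependence on $v$ from the right-hand side.

\begin{proposition}\label{unif}
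Assume \textup{(N1)} or \textup{(N2)}. There are $R_*$ and $C$, depending only on the data, such that every solution $v$ in $Q_{R_*}$ satisfies
\[
 \iint_{Q_1}\bigl(|v_t|^2+|\nabla v|^2+v\cdot f\bigr)\le C .
\]
\end{proposition}

\begin{proof}
We claim that there are $R_*\ge R_1$ and $\nu\in(0,1)$, independent of $k$, such that at every time
\begin{equation}\label{low}
 \bigl\|\zeta^{\frac k{q+1}}v\bigr\|_{L^\nu}^{q+1}\le C+C\int\zeta^k\,v\cdot f .
\end{equation}
Under (N2) this follows from Lemma~\ref{mass}. Under (N1), \eqref{homog} gives $|x|^\alpha|v|^{q+1}\le|x|^\alpha+Cv\cdot f$. Then \eqref{low} follows from H\"older's inequality, once $\nu$ is so small that $|x|^{-\alpha\nu/(q+1-\nu)}$ is locally integrable.

Let $b=2n/(n-1)$, and define $\vartheta,\mu\in(0,1)$ by
\[
 \frac12=\frac\vartheta b+\frac{1-\vartheta}\nu,\qquad \mu=\vartheta+\frac{2(1-\vartheta)}{q+1}.
\]
Here $\mu<1$ because $q>1$. Fix $k\ge8$ with $k-7\ge k\mu$. At almost every time, the H\"older and Sobolev inequalities and \eqref{low} give
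\begin{align*}
 \int\zeta^{k-7}|v|^2&\le C\bigl\|\zeta^{\frac k2}v\bigr\|_{L^b}^{2\vartheta}\bigl\|\zeta^{\frac k{q+1}}v\bigr\|_{L^\nu}^{2(1-\vartheta)}\\
 &\le C\Bigl(1+\int\zeta^k\bigl(|\nabla v|^2+v\cdot f\bigr)+\int\zeta^{k-7}|v|^2\Bigr)^\mu .
\end{align*}
Integrate over $|t|<R_1^2$ and use Jensen's inequality and \eqref{caccineq}. With $\mathcal M$ as in \eqref{neh2}, this yields $\mathcal M\le C(1+\mathcal M)^\mu$. Since $\mathcal M$ is finite, $\mathcal M\le C$. Another application of \eqref{caccineq} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R\ge1$, and let $u$ be a solution in $Q_{R_*R}$. By \eqref{FR}, Proposition~\ref{unif} applies to the function \eqref{scale} with constants independent of $R$. In the original variables it reads
\begin{equation}\label{scaled}
 R^\delta\iint_{Q_R}|u_t|^2+R^{\delta-2}\iint_{Q_R}\bigl(|\nabla u|^2+u\cdot f(x,u)\bigr)\le C .
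\end{equation}
If $u$ is entire, this holds for all $R\ge1$. As $\delta>0$, the first term forces $u_t=0$. The second term then equals $2R^\delta\int_{B_R}(|\nabla u|^2+u\cdot f(x,u))$. Hence $u$ is a constant vector and $F(x,u)=0$ for almost every $x$. By \eqref{homog} and (N1) or (N2), this constant is zero.
\end{proof}

Corollary~\ref{cor} is the case $m=1$, $q=p$, $F=a(x)u^{p+1}/(p+1)$.

\section{Small energy and the pointwise bound}\label{s5}
In this section $\Omega=\R^n$ and the equation is \eqref{henon}. It is invariant under \eqref{scale} and under translations in time, and its solutions are classical for $x\ne0$. We first improve the bound of Proposition~\ref{unif} to smallness.

\begin{lemma}\label{small}
Let $v_j$ be solutions in $Q_{R_j}$, where $R_j\to\infty$. Then, for every $\rho\ge1$,
\[
 \iint_{Q_\rho}\bigl((\partial_tv_j)^2+|\nabla v_j|^2+|x|^\alpha v_j^{p+1}+v_j^2\bigr)\longrightarrow0 .
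\]
\end{lemma}

\begin{proof}
Fix $T\ge\rho$. For large $j$, \eqref{scaled} with $R=T$ provides a time $t_j\in(-T^2,T^2)$ at which
\[
 \int_{B_T}\bigl(|\nabla v_j|^2+|x|^\alpha v_j^{p+1}\bigr)\le CT^{-\delta}.
\]
The Poincar\'e inequality on $B_\rho$ then gives $\|v_j(t_j)\|_{L^2(B_\rho)}\le C_\rho T^{-\delta/(p+1)}$. On the other hand, \eqref{scaled} with $R=R_j/R_*$ shows that $\partial_tv_j\to0$ in $L^2(Q_T)$. Hence
\[
 \limsup_{j\to\infty}\ \sup_{|t|<\rho^2}\|v_j(t)\|_{L^2(B_\rho)}\le C_\rho T^{-\delta/(p+1)}.
\]
Letting $T\to\infty$, we see that $v_j\to0$ in $L^2(Q_\rho)$ for every $\rho$. The other three terms tend to zero by Proposition~\ref{cacc}, rescaled to $Q_{R_1\rho}$.
\end{proof}

We use the doubling lemma of \cite{PQS} in the following form, with the distance $\max\{|x-y|,|t-s|^{1/2}\}$. Suppose that $M(P)>0$ and that $M\ge0$ is continuous on the closed ball of radius $2/M(P)$ about $P$. Then this ball contains a ball of radius $1/M(P')$ about some point $P'$, with $M(P')\ge M(P)$, on which $M\le2M(P')$.

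The next lemma is a small-energy regularity statement. Its proof adapts the weighted energy argument of Giga and Kohn \cite{GK} to a variable coefficient; see \cite{CDZ} for the supercritical unweighted equation.

\begin{lemma}\label{eps}
Let $v_j$ be as in Lemma~\ref{small}. Then $\limsup_{j\to\infty}\max_{|x|=1}v_j(x,0)<\infty$.
\end{lemma}

\begin{proof}
Suppose that the maxima tend to infinity along a subsequence. Put $\beta=1/(p-1)$ and apply the doubling lemma to $M=v_j^{(p-1)/2}$. We find points $(x_j,t_j)$ and numbers $\lambda_j\to0$ such that $|x_j|\to1$, $t_j\to0$, and the functions
\[
 \lambda_j^{2\beta}v_j(x_j+\lambda_jy,\,t_j+\lambda_j^2s)
\]
equal $1$ at the origin and are at most $2^{2\beta}$ on $Q_1$. By the interior H\"older estimate, they are at least $\frac12$ on $\overline{Q_{c_1}}$, for some $c_1>0$ independent of $j$.

For $\sigma\ge0$ put $\tau=e^{-\sigma}$ and
\[
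 w(y,\sigma)=\tau^\beta v_j(x_j+\sqrt\tau\,y,\,t_j-\tau),\qquad b(y,\sigma)=|x_j+\sqrt\tau\,y|^\alpha .
\]
Then $w_\sigma=\Delta w-\frac12y\cdot\nabla w-\beta w+bw^p$. Fix $\eta\in C_c^\infty(B_{1/2})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/4}$. With $\varrho=e^{-|y|^2/4}\eta(\sqrt\tau\,y)$, define
\[
 Y=\int w^2\varrho,\qquad Z=\int bw^{p+1}\varrho,\qquad E=\frac12\int\bigl(|\nabla w|^2+\beta w^2\bigr)\varrho-\frac Z{p+1}.
\]
The preceding paragraph shows that
\begin{equation}\label{Ylow}
 Y(\sigma_j)\ge c_2>0,\qquad \sigma_j=-2\log(c_1\lambda_j)\to\infty,
\end{equation}
with $c_2$ independent of $j$. For each fixed $j$, both $Y$ and $E$ tend to zero as $\sigma\to\infty$, since $v_j$ and $\nabla v_j$ are locally bounded away from $x=0$.

On the support of $\varrho$ we have $c\le b\le C$ and $|b_\sigma|\le C\sqrt\tau|y|$. In particular $Z\ge cY^{(p+1)/2}$. Where $|y|\le\frac14\tau^{-1/4}$, the cutoff equals one and $|b_\sigma|\le Ce^{-\sigma/4}$. Multiplying the equation by $w_\sigma\varrho$ and by $w\varrho$, we therefore get
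\begin{equation}\label{GK}
 E'\le Ce^{-\sigma/4}Z+D,\qquad \frac12Y'\ge-2E+\frac{p-1}{p+1}Z-D,
\end{equation}
where
\[
 D(\sigma)=C\int_{\frac14\tau^{-1/4}\le|y|\le\frac12\tau^{-1/2}}\bigl(w_\sigma^2+|\nabla w|^2+w^2+w^{p+1}\bigr)e^{-|y|^2/4}\dd y .
\]
In this integral $e^{-|y|^2/4}\le\exp(-\tau^{-1/2}/64)$, which is smaller than a constant times any given power of $\tau$. Returning to the variables $(x,t)$, we find
\[
 \int_0^\infty D\dd\sigma\le C\varepsilon_j,
\]
where $\varepsilon_j\to0$ is the integral in Lemma~\ref{small} with $\rho=2$.

Fix a large number $L$. There is $\sigma_*\in(L,L+1)$, depending on $j$, with $E(\sigma_*)\le C_L\varepsilon_j$. Let $E_*$ and $Y_*$ be the suprema of $E$ and $Y$ over $[\sigma_*,\infty)$. Both are finite and nonnegative. By \eqref{GK}, $Y'\ge-2D$ wherever $\sigma\ge\sigma_*$ and $Y>CE_*^{2/(p+1)}$. Since $Y\to0$ at infinity, it follows that
\begin{equation}\label{Ystar}
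 Y_*\le CE_*^{\frac2{p+1}}+C\varepsilon_j .
\end{equation}
Integrating the second inequality in \eqref{GK} now gives
\[
 \int_\sigma^{\sigma+1}Z\le C(E_*+Y_*+\varepsilon_j)\le C(1+E_*)\qquad(\sigma\ge\sigma_*).
\]
The first inequality in \eqref{GK} then gives
\[
 E_*\le C_L\varepsilon_j+Ce^{-L/4}(1+E_*),
\]
where $C$ does not depend on $L$ or $j$. For large $L$ we conclude that $\limsup_jE_*\le Ce^{-L/4}$. By \eqref{Ystar}, $\limsup_jY_*<c_2$ if $L$ is large enough. This contradicts \eqref{Ylow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{point}]
By scaling, it is enough to find $R_0$ such that every solution in $Q_{R_0}$ is at most $1$ in $Q_1$. If there is no such number, there are solutions $u_j$ in $Q_{R_j}$, with $R_j\to\infty$, that exceed $1$ somewhere in $Q_1$. Apply the doubling lemma to $M=u_j^{1/\kappa}$. It gives points $(x_j,t_j)\in Q_3$ and numbers $\lambda_j\le1$ such that
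\[
 v_j(y,s)=\lambda_j^\kappa u_j(\lambda_jy,\,t_j+\lambda_j^2s)
\]
satisfies $v_j(y_j,0)=1$ and $v_j\le2^\kappa$ on $B_1(y_j)\times(-1,1)$, where $y_j=x_j/\lambda_j$. For large $j$, $v_j$ is a solution in $Q_{R_j/2}$.

Suppose that a subsequence of $(y_j)$ is bounded. Along it, the interior H\"older estimate is uniform, so $v_j\ge\frac12$ on a cylinder of fixed size about $(y_j,0)$. This contradicts Lemma~\ref{small}.

Hence $|y_j|\to\infty$. For large $j$, the functions
\[
 \tilde v_j(y,s)=|x_j|^\kappa u_j\bigl(|x_j|y,\,t_j+|x_j|^2s\bigr)
\]
are solutions in $Q_{R_j/6}$, and $\tilde v_j(x_j/|x_j|,0)=|y_j|^\kappa\to\infty$. This contradicts Lemma~\ref{eps}.
\end{proof}

\end{document}
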